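\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{range}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\rd}{\bR^d}
\newcommand{\rdd}{\bR^{2d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}

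\begin{document}

\title[Polar decomposition without positivity]{The polar decomposition of complex metaplectic operators without positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giacchi, Rodino and Tramontana proved that both polar factors of an operator in the metaplectic semigroup are metaplectic. Their theorem concerns positive complex symplectic matrices, which are the only ones quantized by bounded operators. We remove the positivity assumption. A matrix $S\in\Sp(d,\bC)$ is quantized by a closed operator on $L^2(\rd)$ with a core in the Gelfand--Shilov space $S^{1/2}_{1/2}$ if and only if $\overline S^{-1}S$ has no negative eigenvalue. This operator is unique up to a scalar, and its polar factors are a real metaplectic operator and the exponential of a real, possibly indefinite, quadratic Hamiltonian. The conclusion fails if the exponent $1/2$ is replaced by any larger one. We apply the result to closable Gaussian operators of arbitrary rank and to evolution equations with arbitrary complex quadratic Hamiltonians.
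\end{abstract}

\maketitle

\section{Introduction}
The purpose of this work is to find the exact range of complex symplectic matrices for which the metaplectic polar decomposition holds. The first two subsections recall the bounded theory and what is known outside it. Our results are stated in Subsection \ref{sub:present}.

\subsection{The metaplectic semigroup and its polar decomposition}
Let $J=\left(\begin{smallmatrix}O&I\\-I&O\end{smallmatrix}\right)$, let $\sigma(z,w)=Jz\cdot w$ be the bilinear symplectic form of $\bC^{2d}$, and let
\begin{equation}\label{rho}
\rho(x,\xi)f(y)=e^{-i\pi x\cdot\xi}e^{2\pi i\xi\cdot y}f(y-x).
\end{equation}
Each $U\in\Sp(d,\bR)$ is the projection of two unitary operators $\pm\widehat U\in\Mp(d,\bR)$, and $\widehat U\rho(z)=\rho(Uz)\widehat U$. For $A\in\Sym(2d,\bC)$ we consider the Weyl operator
\[
H_A=2\pi\,\mathrm{Op}^{\mathrm w}\big(\tfrac12Az\cdot z\big).
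\]
If $A$ is real, $H_A$ also denotes its self-adjoint closure. Then $e^{-itH_A}\in\Mp(d,\bR)$ has projection $e^{tJA}$ for $t\in\bR$, see \cite[Chapter 4]{Folland}.

A matrix $S\in\Sp(d,\bC)$ is \emph{positive} if it does not decrease the Hermitian form $i^{-1}\sigma(z,\bar z)$. Positive matrices form a semigroup $\Sp_+(d,\bC)$. It is doubly covered by a semigroup of contractions of $L^2(\rd)$, the metaplectic or oscillator semigroup $\Mp_+(d,\bC)$ \cite{Brunet,Hormander,Howe}. In the present notation, the polar decomposition theorem of Giacchi, Rodino and Tramontana \cite[Theorem 1.4 and Corollary 4.5]{GRT} says that every $\widehat S\in\Mp_+(d,\bC)$ has the form
\begin{equation}\label{GRT}
\widehat S=\widehat Ue^{-H_A},\qquad \widehat U\in\Mp(d,\bR),\quad A\in\Sym(2d,\bR),\quad A\geq0.
\end{equation}
For the propagators of accretive quadratic operators this is due to Alphonse and Bernier \cite{AB}. Decompositions of this type for Lie semigroups go back to Ol'shanskii \cite{Ol}.

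\subsection{Beyond positive matrices: former contributions}
By \cite[Theorem 1.5]{GRT}, the operators in \eqref{GRT} satisfy $\widehat S\rho(z)=\rho(Sz)\widehat S$ on a dense span of Gaussians. Giacchi \cite{Giacchi} extended this relation to all of $L^2(\rd)$ and proved a converse: if a nonzero bounded operator satisfies it, then $S$ is positive and the operator is a multiple of $\widehat S$. Any extension of \eqref{GRT} to other matrices must therefore deal with unbounded operators.

Such operators are common. Examples are complex dilations, nonunitary Bogoliubov transformations \cite{BB}, and the propagators of non-accretive quadratic Hamiltonians. For a class of quadratic operators, Aleman and Viola \cite{AV} realized the propagators at all complex times as closed operators and determined when they are bounded. Every closed densely defined operator has a polar decomposition. So we ask which $S\in\Sp(d,\bC)$ are quantized by closed operators, and whether the polar factors are still metaplectic.

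The proof of \eqref{GRT} does not answer these questions. It rests on the normal form of positive matrices, and on the fact that identities in $\Sp_+(d,\bC)$ lift to identities of operators. For unbounded operators the polar factors depend on the domain, and we shall see that two closed realizations of the same formula can have different unitary parts.

\subsection{Present contributions}\label{sub:present}
For $s\geq1/2$, the Gelfand--Shilov space $S^s_s(\rd)$ consists of the functions with $|f(x)|+|\widehat f(x)|\leq Ce^{-c|x|^{1/s}}$ for some $C,c>0$. We write $\cG=S^{1/2}_{1/2}(\rd)$. As in \cite{Giacchi}, for complex $w$ and $g\in L^2(\rd)$ we define $\rho(w)g$ by duality with $\cG$, see Section \ref{sec:pre}.

\subsubsection{Polar decomposition}
We take the intertwining relation as the definition.

\begin{definition}\label{def:closed}
Let $S\in\Sp(d,\bC)$. A nonzero closed operator $T$ on $L^2(\rd)$ is a \emph{closed metaplectic operator with projection $S$} if it has a core $\cD\subseteq\cG$ such that
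\begin{equation}\label{inter}
\rho(z)f\in\Dom T\quad\text{and}\quad T\rho(z)f=\rho(Sz)Tf,\qquad f\in\cD,\ z\in\rdd.
\end{equation}
\end{definition}

No regularity of $Tf$ is assumed beyond \eqref{inter}. Put $S^\#=\overline S^{-1}$, and call $S$ \emph{admissible} if $S^\#S$ has no eigenvalue in $(-\infty,0)$. A Lagrangian subspace of $\bC^{2d}$ is \emph{positive} if $i^{-1}\sigma(z,\bar z)>0$ for its nonzero vectors. Our main result is the following.

\begin{theorem}\label{main}
For $S\in\Sp(d,\bC)$ the following statements are equivalent.
\begin{enumerate}[(i)]
\item There exists a closed metaplectic operator with projection $S$.
\item $S$ is admissible.
\item Each of $S$ and $S^\#$ maps some positive Lagrangian onto a positive Lagrangian.
\end{enumerate}
Assume that they hold and, with the principal logarithm, set
\begin{equation}\label{AU}
A=\tfrac i2J^{-1}\log(S^\#S),\qquad U=Se^{iJA}.
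\end{equation}
Then $A\in\Sym(2d,\bR)$ and $U\in\Sp(d,\bR)$. The closed metaplectic operators with projection $S$ are exactly the nonzero multiples of
\begin{equation}\label{polar}
\widehat S=\widehat Ue^{-H_A},\qquad \Dom\widehat S=\Dom e^{-H_A}.
\end{equation}
Moreover, $\widehat S$ is bounded if and only if $A\geq0$, that is, if and only if $S\in\Sp_+(d,\bC)$.
\end{theorem}

Since $e^{-H_A}$ is positive, self-adjoint and injective, \eqref{polar} is the polar decomposition of $\widehat S$. For $A\geq0$ it is \eqref{GRT}. The necessity and uniqueness statements of \cite{Giacchi} are also a special case, because $\cG$ is a core for every bounded operator. The admissible matrices form an open set which contains $\Sp_+(d,\bC)$ and is stable under inversion. The matrix $A$ may have any signature: the only restriction is that the eigenvalues of $JA$ satisfy $|\Re\lambda|<\pi/2$.

\subsubsection{The regularity of the core}
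One may hope that \eqref{inter} alone forces the polar factors to be metaplectic. This is false, and $\cG$ is the largest space of the scale $S^s_s$ for which Theorem \ref{main} holds.

\begin{theorem}\label{sharp}
For every $s>1/2$ there are an admissible $S\in\Sp(1,\bC)$ and a nonzero closed operator $T$, satisfying \eqref{inter} on a core $\cD\subseteq S^s_s(\bR)$, such that the partial isometry in the polar decomposition of $T$ is not a multiple of an element of $\Mp(1,\bR)$.
\end{theorem}

\subsubsection{Gaussian operators}
The result has a concrete version, which also covers non-injective operators. Let $\HH_d=\{M\in\Sym(d,\bC):\Im M>0\}$. For $M\in\HH_d$ and $w\in\bC^d$ put
\[
\Phi_{M,w}(y)=e^{i\pi My\cdot y+2\pi iw\cdot y},\qquad \Phi_M=\Phi_{M,0},\qquad \cD_M=\mathrm{span}\{\Phi_{M,w}:w\in\bC^d\}.
\]
A \emph{Gaussian operator} is a linear map $G:\cD_M\to L^2(\bR^{d'})$ of the form
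\begin{equation}\label{G}
G\Phi_{M,w}=e^{i\pi Rw\cdot w}\Phi_{M',Ew},\qquad M'\in\HH_{d'},\ R\in\Sym(d,\bC),\ E\in\bC^{d'\times d}.
\end{equation}
Up to a constant, this is how a kernel $e^{q(x,y)}$, with $q$ a complex quadratic form, acts on $\cD_M$ whenever the integrals converge absolutely and lie in $L^2$. A \emph{metaplectic isometry} $W:L^2(\bR^r)\to L^2(\rd)$ is a map $Wh=\widehat V(h\otimes\varphi)$, where $\widehat V\in\Mp(d,\bR)$ and $\varphi$ is the normalized standard Gaussian on $\bR^{d-r}$. We agree that $L^2(\bR^0)=\bC$.

\begin{theorem}\label{gauss}
Let $G$ be as in \eqref{G}, and let $r$ be the rank of $E$.
\begin{enumerate}[(i)]
\item If $G$ is closable, its closure is $cW_2e^{-H_A}W_1^*$ for some $c\neq0$, some $A\in\Sym(2r,\bR)$ and metaplectic isometries $W_1,W_2$ defined on $L^2(\bR^r)$. Its polar factors are thus multiples of $W_2W_1^*$ and $W_1e^{-H_A}W_1^*$.
\item If $d=d'=r$, then $G\rho(z)=\rho(Sz)G$ for some $S\in\Sp(d,\bC)$. If $S$ is admissible, $G$ is closable. Otherwise the graph of $G$ is dense in $L^2(\rd)\times L^2(\rd)$.
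\end{enumerate}
\end{theorem}

\subsubsection{Evolution equations}
Finally, the polar decomposition of propagators in \cite{AB} extends to Hamiltonians with no sign condition.

\begin{theorem}\label{evo}
Let $\cQ:[0,t_1]\to\Sym(2d,\bC)$ be continuous, and let $S_t'=-iJ\cQ(t)S_t$, $S_0=I$. Assume that $S_t$ is admissible for $0\leq t\leq t_1$, as is always the case for small $t_1$, and define $A_t,U_t$ by \eqref{AU}. If $u\in C([0,t_1];L^2(\rd))$ solves $\partial_tu+H_{\cQ(t)}u=0$ in $\cS'(\rd)$, then
\begin{equation}\label{evoform}
u(0)\in\Dom e^{-H_{A_t}}\quad\text{and}\quad u(t)=\pm\widehat U_te^{-H_{A_t}}u(0),\qquad 0\leq t\leq t_1.
\end{equation}
\end{theorem}

\subsection*{Outline}
Section \ref{sec:pre} collects standard facts, and Section \ref{sec:adm} contains the linear algebra. The main step is a rigidity property of the short-time Fourier transform, Proposition \ref{rigid}. It is proved in Section \ref{sec:closed}, together with Theorems \ref{main} and \ref{sharp}. Theorems \ref{gauss} and \ref{evo} are proved in Sections \ref{sec:gauss} and \ref{sec:evo}.

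\section{Preliminaries and notation}\label{sec:pre}
The inner product of $L^2$ is antilinear in the second entry, and $\norm\cdot$ is its norm. The $d\times d$ blocks of $S$ are denoted by $S_{jk}$.

\subsection{Complex time-frequency shifts}
The space $\cG$ consists of the restrictions to $\rd$ of the entire functions with $|f(x+iy)|\leq Ce^{-c|x|^2+C|y|^2}$, see \cite[Chapter 6]{NR}. Hence \eqref{rho} defines $\rho(z):\cG\to\cG$ for all $z\in\bC^{2d}$, and $z\mapsto\rho(z)f$ is entire with values in $L^2$. For $f,\psi\in\cG$,
\begin{equation}\label{law}
\rho(z)\rho(w)=e^{i\pi\sigma(z,w)}\rho(z+w),\qquad \la\rho(z)f,\psi\ra=\la f,\rho(-\bar z)\psi\ra.
\end{equation}
For $g\in L^2(\rd)$, the second formula defines $\rho(z)g$ as an antilinear functional on $\cG$, and the first formula remains valid for these functionals. If $f\in\cG$, then $\norm{\rho(ib)f}\leq Ce^{C|b|^2}$ for $b\in\rdd$. By \eqref{law} this gives
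\begin{equation}\label{growth}
\norm{\rho(z)f}\leq Ce^{C|z|^2},\qquad \norm{\rho(\zeta x)f}\leq Ce^{C|\Im\zeta|^2|x|^2},\qquad z\in\bC^{2d},\ \zeta\in\bC,\ x\in\rdd.
\end{equation}

Let $f\otimes\bar u$ be the operator $\la\cdot,u\ra f$. By Moyal's identity,
\[
\mathcal V(f\otimes\bar u)(w)=\la\rho(w)f,u\ra,\qquad w\in\rdd,
\]
extends to a unitary map $\mathcal V$ from the Hilbert--Schmidt operators onto $L^2(\rdd)$. In particular, the real shifts of a nonzero $f\in L^2(\rd)$ span a dense subspace. The function $\mathcal V(f\otimes\bar u)$ is continuous and vanishes at infinity.

\subsection{Gaussians}
The positive Lagrangians are the spaces $L_M=\{(x,Mx):x\in\bC^d\}$ with $M\in\HH_d$. A direct computation gives
\begin{equation}\label{shift}
\rho(x,\eta+Mx)\Phi_{M,w}=e^{-i\pi x\cdot\eta-2\pi iw\cdot x}\Phi_{M,w+\eta},\qquad x,\eta,w\in\bC^d.
\end{equation}
Thus $\rho(z)\Phi_M=\Phi_M$ for $z\in L_M$, and $\cD_M$ is the span of the complex shifts of $\Phi_M$. If $S_{11}+S_{12}M$ is invertible, put $M'=(S_{21}+S_{22}M)(S_{11}+S_{12}M)^{-1}$, so that $SL_M=L_{M'}$. We define, up to a sign independent of $z$,
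\[
\Psi_{M,z}(S)=\det(S_{11}+S_{12}M)^{-1/2}\rho(Sz)\Phi_{M'}.
\]
The classical formula for the action of $\Mp(d,\bR)$ on Gaussians \cite[Section 4.5]{Folland} reads
\begin{equation}\label{realGauss}
\widehat U\rho(z)\Phi_M=\pm\Psi_{M,z}(U),\qquad U\in\Sp(d,\bR).
\end{equation}

\subsection{Holomorphic functions on a strip}
Let $\Sigma=\{t\in\bC:-1\leq\Im t\leq0\}$. We call a function \emph{regular on $\Sigma$} if it is continuous on $\Sigma$ and holomorphic in the interior. Such a function is determined by its values on $\bR$. We use two classical facts.
\begin{enumerate}[(a)]
\item (Phragm\'en--Lindel\"of.) A scalar regular function which is $O(\exp(Ce^{\beta|\Re t|}))$ for some $\beta<\pi$ is bounded in modulus by its supremum on $\partial\Sigma$.
\item Let $H$ be self-adjoint. Then $h\in\Dom e^{-H}$ if and only if $t\mapsto e^{-itH}h$ extends from $\bR$ to a regular $L^2$-valued function on $\Sigma$. The extension is given by the spectral theorem.
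\end{enumerate}

\section{Admissible symplectic matrices}\label{sec:adm}
The first lemma is an instance of the generalized polar decomposition of matrices, see \cite{MMT}.

\begin{lemma}\label{matrix}
A matrix $S\in\Sp(d,\bC)$ is admissible if and only if $S=Ue^{-iJA}$, where $U\in\Sp(d,\bR)$, $A\in\Sym(2d,\bR)$, and the eigenvalues of $JA$ satisfy $|\Re\lambda|<\pi/2$. In this case $A$ and $U$ are given by \eqref{AU}.
\end{lemma}
\begin{proof}
Let $P=S^\#S$. If $S$ has the stated form, then $P=e^{-2iJA}$. So $P$ has no negative eigenvalue and $-2iJA$ is its principal logarithm.

Conversely, let $S$ be admissible and put $X=\frac i2\log P$. Its eigenvalues satisfy $|\Re\lambda|<\pi/2$. The identities $\overline P=P^{-1}=J^{-1}P^\top J$ give $\overline X=X$ and $J^{-1}X^\top J=-X$. Hence $X=JA$ with $A$ real and symmetric. The symplectic matrix $U=Se^{iX}$ is real, since $\overline U=SP^{-1}e^{-iX}=U$.
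\end{proof}

From now on, for admissible $S$, the symbol $\widehat S$ denotes the closed injective operator \eqref{polar}, defined up to sign. The matrix $\overline S=Ue^{iJA}$ is also admissible, and
\begin{equation}\label{adjoint}
\widehat{\overline S}=\widehat Ue^{H_A}=(\widehat S^*)^{-1}.
\end{equation}

The computation in the next proof is familiar from the theory of the crown domain \cite{AG}.

\begin{lemma}\label{lagr}
Every admissible matrix satisfies condition (iii) of Theorem \ref{main}.
\end{lemma}
\begin{proof}
Write $S=Ue^{-iX}$ with $X=JA$, so that $S^\#=e^{-iX}U^{-1}$. Real symplectic matrices preserve positivity. It therefore suffices to find a Lagrangian $L$ such that both $e^{\pm iX/2}L$ are positive.

This property of $X\in\mathfrak{sp}(d,\bR)$ is open, and invariant under conjugation by $\Sp(d,\bR)$. The semisimple part of $X$ lies in the closure of the conjugacy class of $X$, by the Jacobson--Morozov theorem applied in the centralizer of that part. So we may assume that $X$ is semisimple. After a conjugation, $X$ lies in a Cartan subalgebra which is stable under transposition \cite[Proposition 6.59]{Knapp}. Thus $X=X_1+X_2$ with commuting $X_1,X_2\in\mathfrak{sp}(d,\bR)$, where $X_1$ is antisymmetric and $X_2$ is symmetric. The eigenvalues of $X_2$ are the real parts of those of $X$, so $\cos X_2>0$.

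Take $L=L_{iI}=\ker(J-iI)$. Since $X_1$ commutes with $J$, we have $e^{\pm iX/2}L=e^{\pm iX_2/2}L$. For $0\neq v\in L$ and $w=e^{\pm iX_2/2}v$,
\[
i^{-1}\sigma(w,\bar w)=i^{-1}\sigma(v,e^{\mp iX_2}\bar v)=v\cdot e^{\mp iX_2}\bar v.
\]
The left-hand side is real, so it equals $v\cdot(\cos X_2)\bar v>0$.
\end{proof}

\section{Analysis of closed metaplectic operators}\label{sec:closed}

\subsection{Rigidity of the short-time Fourier transform}
The following proposition says that if a complex symplectic change of variables turns one short-time Fourier transform into another, then the two are related by $\widehat S$. In particular, it produces information on domains from a scalar identity. The Phragm\'en--Lindel\"of argument in Step 1 is modelled on the proof of Hardy's uncertainty principle \cite{Hardy}.

\begin{proposition}\label{rigid}
Let $S\in\Sp(d,\bC)$. Let $f\in\cG$ and $g,u,v\in L^2(\rd)$, with $f\neq0$, $g\neq0$ and $(u,v)\neq(0,0)$. Assume that
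\begin{equation}\label{STFT}
\la\rho(S^{-1}w)f,u\ra=\la\rho(w)g,v\ra,\qquad w\in\rdd.
\end{equation}
Then $S$ is admissible, $f\in\Dom\widehat S$, $v\in\Dom\widehat S^*$, and there is $c\neq0$ such that
\[
g=c\,\widehat Sf,\qquad u=\bar c\,\widehat S^*v.
\]
\end{proposition}
\begin{proof}
The function $F(z)=\la\rho(z)f,u\ra$ is entire, so it is determined by its values on $\rdd$, and also by its values on $S^{-1}\rdd$. By \eqref{STFT} and Moyal's identity, $u=0$ if and only if $v=0$. Hence both are nonzero.

\smallskip
\textbf{Step 1.} \emph{$S$ is admissible.}
For $w_0\in\rdd$, identity \eqref{STFT} is preserved if $(f,g)$ is replaced by $(\rho(S^{-1}w_0)f,\rho(w_0)g)$. This follows from \eqref{law}, because $S$ is symplectic. In this step we may therefore assume that $F(0)=\la g,v\ra\neq0$.

Suppose that $S^\#Sz=-\lambda z$ with $\lambda>0$ and $z\neq0$. Then $Sz=-\lambda\overline Sz$, that is,
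\begin{equation}\label{eig}
S\bar z=-\lambda^{-1}\overline{Sz}.
\end{equation}
Expanding $F(\zeta_1z+\zeta_2\bar z)$ in a power series, we see that
\[
\frac1{2\pi}\int_0^{2\pi}F(\zeta_1e^{i\omega}z+\zeta_2e^{-i\omega}\bar z)\,d\omega=\mu(\zeta_1\zeta_2)
\]
for an entire function $\mu$ of one variable. Put $m(\zeta)=\mu(\zeta^2)$. We estimate $m$ in two ways.

First take $\zeta_1=\zeta_2=\zeta$. Then $m(\zeta)$ is the mean of $F(\zeta x_\omega)$, where $x_\omega=2\Re(e^{i\omega}z)$ is real and is nonzero for almost every $\omega$. By \eqref{growth} and dominated convergence,
\begin{equation}\label{m1}
|m(\zeta)|\leq Ce^{C|\Im\zeta|^2},\qquad m(\zeta)\to0\quad\text{as }\zeta\to+\infty\text{ in }\bR.
\end{equation}
Next, for $r\in\bR$, take $\zeta_1=r\lambda^{-1/2}$ and $\zeta_2=-r\lambda^{1/2}$, so that $\zeta_1\zeta_2=(ir)^2$. By \eqref{eig},
\[
S(\zeta_1e^{i\omega}z+\zeta_2e^{-i\omega}\bar z)=2r\lambda^{-1/2}\Re(e^{i\omega}Sz)\in\rdd.
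\]
Hence \eqref{STFT} gives $|m(ir)|\leq\norm g\norm v$.

For $\varepsilon>0$ consider $m(\zeta)e^{i\varepsilon\zeta^2}$ in the first quadrant. Its modulus is at most $C$ in the sector $0\leq C\Im\zeta\leq2\varepsilon\Re\zeta$, and at most $\norm g\norm v$ on the imaginary axis. The remaining sector has opening less than $\pi/2$, and the function has order at most two. By the Phragm\'en--Lindel\"of theorem for sectors, it is bounded in the quadrant uniformly in $\varepsilon$. Letting $\varepsilon\to0$, and treating the other quadrants in the same way with the appropriate sign of $\varepsilon$, we find that $m$ is bounded. So $m$ is constant, and $m=0$ by \eqref{m1}. This contradicts $m(0)=F(0)\neq0$.

\smallskip
\textbf{Step 2.} \emph{Interpolation between $\rdd$ and $S^{-1}\rdd$.}
We return to the original pair $(f,g)$. Write $S=Ue^{-iX}$ with $X=JA$ as in Lemma \ref{matrix}, and let $H=H_A$. Replacing $g,v$ by $\widehat U^{-1}g,\widehat U^{-1}v$, we may assume that $U=I$. Define
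\[
F_t(w)=F(e^{-tX}w),\qquad t\in\Sigma,\ w\in\rdd.
\]
For real $t$, metaplectic covariance and \eqref{STFT} give
\begin{equation}\label{boundary}
F_t=\mathcal V\big(e^{-itH}(f\otimes\bar u)e^{itH}\big),\qquad F_{t-i}=\mathcal V\big(e^{-itH}(g\otimes\bar v)e^{itH}\big).
\end{equation}
So $\norm{F_t}\leq C_0:=\max(\norm f\norm u,\norm g\norm v)$ on $\partial\Sigma$.

By Lemma \ref{matrix} there is $\kappa<\pi/2$ such that $|e^{-tX}w|\leq Ce^{\kappa|\Re t|}|w|$ on $\Sigma$. Let $\psi\in C_c(\rdd)$. The function $t\mapsto\int F_t\bar\psi$ is entire, and by \eqref{growth} it is $O(\exp(Ce^{2\kappa|\Re t|}))$ on $\Sigma$. Since $2\kappa<\pi$, fact (a) bounds it by $C_0\norm\psi$. Thus $\norm{F_t}\leq C_0$ on all of $\Sigma$. By density, $t\mapsto\la F_t,\psi\ra$ is regular on $\Sigma$ for every $\psi\in L^2(\rdd)$.

\smallskip
\textbf{Step 3.} \emph{Separation of the two factors.}
Let $K_t=\mathcal V^{-1}F_t$, and let $\Pi_n$ be the spectral projection of $H$ for $[-n,n]$. By \eqref{boundary},
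\[
\Pi_nK_t\Pi_n=e^{-itH}\Pi_n(f\otimes\bar u)e^{itH}\Pi_n
\]
for real $t$. Both sides are weakly regular on $\Sigma$, so they also agree at $t=-i$:
\begin{equation}\label{rankone}
\Pi_ng\otimes\overline{\Pi_nv}=e^{-H}\Pi_nf\otimes\overline{e^{H}\Pi_nu}.
\end{equation}
Therefore $\norm{e^{-H}\Pi_nf}\,\norm{e^H\Pi_nu}\leq\norm g\norm v$. Both factors on the left are nondecreasing in $n$ and eventually positive, so both are bounded. Hence $f\in\Dom e^{-H}$ and $u\in\Dom e^H$. Letting $n\to\infty$ in \eqref{rankone}, we obtain $g=c\,e^{-H}f$ and $e^Hu=\bar c\,v$ for some $c\neq0$. The last identity says that $v\in\Dom e^{-H}$ and $u=\bar c\,e^{-H}v$.
\end{proof}

Relation \eqref{inter} involves real $z$, whereas \eqref{STFT} involves real $w=Sz$. The next lemma passes from one to the other.

\begin{lemma}\label{transfer}
Let $S\in\Sp(d,\bC)$, let $g,v\in L^2(\rd)$, and let $F$ be entire on $\bC^{2d}$. Assume that $\rho(Sz)g\in L^2(\rd)$ and $F(z)=\la\rho(Sz)g,v\ra$ for all $z\in\rdd$. Then $F(S^{-1}w)=\la\rho(w)g,v\ra$ for all $w\in\rdd$.
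\end{lemma}
\begin{proof}
Let $Y=(\Im S)\rdd$. By the assumption and \eqref{law}, $\rho(a+ib)g\in L^2$ for all $a\in\rdd$ and $b\in Y$, with
\begin{equation}\label{normshift}
\norm{\rho(a+ib)g}=e^{\pi\sigma(a,b)}\norm{\rho(ib)g}.
\end{equation}
We claim that this norm is locally bounded. For $b_0,b_1\in Y$ and $\psi\in\cG$, the function
\[
t\longmapsto e^{-\pi t\sigma(b_0,b_1)}\big\la\rho\big(ib_0+t(b_0-b_1)\big)g,\psi\big\ra
\]
is entire of order at most two, by \eqref{growth} applied to $\psi$. By \eqref{normshift}, its modulus on $\partial\Sigma$ is at most $\max_j\norm{\rho(ib_j)g}\norm\psi$. Fact (a), used at imaginary $t$, gives $\norm{\rho(ib)g}\leq\max_j\norm{\rho(ib_j)g}$ for $b\in[b_0,b_1]$. So $\norm{\rho(ib)g}$ is bounded on every simplex of $Y$, which proves the claim.

Now let $w\in\rdd$ and write $S^{-1}w=x+iy$ with $x,y$ real. Then $\Re(Sy)=-\Im(Sx)\in Y$ and $\Im(Sy)\in Y$. Hence $S(x+\zeta y)\in\rdd+iY$ for every $\zeta\in\bC$. The map $\zeta\mapsto\rho(S(x+\zeta y))g$ is locally bounded in $L^2$ and is entire when tested against $\cG$, so it is entire with values in $L^2$. The identity $F(x+\zeta y)=\la\rho(S(x+\zeta y))g,v\ra$ holds for real $\zeta$, and therefore for $\zeta=i$.
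\end{proof}

\subsection{The polar decomposition}
We prove uniqueness first, and then use it for existence.

\begin{proposition}\label{unique}
If $T$ is a closed metaplectic operator with projection $S$, then $S$ is admissible and $T=c\,\widehat S$ for some $c\neq0$.
\end{proposition}
\begin{proof}
Let $0\neq f\in\cD$ and $g=Tf$. The real shifts of $f$ span a dense subspace of $L^2$ contained in $\Dom T$. Let $T_f\subseteq T$ be the closure of the restriction of $T$ to this subspace. If $g=0$, the closed operator $T$ would vanish on a dense subspace, hence everywhere. So $g\neq0$.

The adjoint $T_f^*$ is densely defined. Let $0\neq v\in\Dom T_f^*$ and $u=T_f^*v$. By \eqref{inter},
\[
\la\rho(z)f,u\ra=\la\rho(Sz)g,v\ra,\qquad z\in\rdd.
\]
Lemma \ref{transfer} and Proposition \ref{rigid} show that $S$ is admissible, that $Tf=c\,\widehat Sf$, and that $T_f^*v=\bar c\,\widehat S^*v$. The first identity determines $c$, which is therefore independent of $v$. Hence $T_f^*\subseteq\bar c\,\widehat S^*$, and taking adjoints gives
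\[
c\,\widehat S\subseteq T_f\subseteq T.
\]
This inclusion shows that $c$ does not depend on $f$ either. So $T$ agrees with the closed operator $c\,\widehat S$ on the core $\cD$, and $T\subseteq c\,\widehat S$.
\end{proof}

\begin{proposition}\label{exist}
Let $S\in\Sp(d,\bC)$, and assume that $SL_M=L_{M'}$ and $S^\#L_{N'}=L_N$ with $M,M',N,N'\in\HH_d$. Then $S$ is admissible, and $\widehat S$ is a closed metaplectic operator with projection $S$ and core $\cD_M$. With a sign independent of $z$,
\begin{equation}\label{complexGauss}
\widehat S\rho(z)\Phi_M=\pm\Psi_{M,z}(S),\qquad z\in\bC^{2d}.
\end{equation}
\end{proposition}
\begin{proof}
The form $i^{-1}\sigma(z,\bar z)$ is positive on $L_M$ and negative on $\overline{L_N}$. So every $z\in\bC^{2d}$ is a sum $z_1+z_2$ with $z_1\in L_M$ and $z_2\in\overline{L_N}$. By \eqref{law} and \eqref{shift},
\[
\la\rho(z)\Phi_M,\Phi_N\ra=e^{i\pi\sigma(z_1,z_2)}\la\Phi_M,\Phi_N\ra.
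\]
Since $Sz_1\in L_{M'}$ and $Sz_2\in\overline{L_{N'}}$, we also have
\[
\la\rho(Sz)\Phi_{M'},\Phi_{N'}\ra=e^{i\pi\sigma(z_1,z_2)}\la\Phi_{M'},\Phi_{N'}\ra.
\]
Put $\gamma=\la\Phi_M,\Phi_N\ra/\la\Phi_{M'},\Phi_{N'}\ra$, a quotient of nonzero Gaussian integrals. By these two identities and \eqref{law}, for every $z\in\bC^{2d}$ condition \eqref{STFT} holds with
\[
f=\rho(z)\Phi_M,\qquad g=\gamma\rho(Sz)\Phi_{M'},\qquad u=\Phi_N,\qquad v=\Phi_{N'}.
\]
Apply Proposition \ref{rigid}. Its constant is determined by $u$ and $v$, so it does not depend on $z$. We conclude that $S$ is admissible, that $\cD_M\subseteq\Dom\widehat S$, and that
\[
\widehat S\rho(z)\Phi_M=\gamma'\rho(Sz)\Phi_{M'}
\]
for a constant $\gamma'\neq0$. The closure of $\widehat S|_{\cD_M}$ therefore satisfies Definition \ref{def:closed}. By Proposition \ref{unique}, it is all of $\widehat S$.

It remains to compute $\gamma'$. Let $S(t)=Ue^{tJA}$. For real $t$, formula \eqref{realGauss} and the Gaussian integral $\la\Phi_Q,\Phi_{iI}\ra^2=\det(I-iQ)^{-1}$ give
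\[
\la\widehat Ue^{-itH_A}\Phi_M,\Phi_{iI}\ra^2\det\big(S_{11}(t)+S_{12}(t)M-iS_{21}(t)-iS_{22}(t)M\big)=1.
\]
The left-hand side is regular on $\Sigma$ by fact (b). At $t=-i$ the identity becomes $\gamma'^2\det(S_{11}+S_{12}M)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{unique}, Lemma \ref{lagr} and Proposition \ref{exist} give $(i)\Rightarrow(ii)\Rightarrow(iii)\Rightarrow(i)$. Together with Lemma \ref{matrix}, they also give \eqref{AU} and the description \eqref{polar} of all closed metaplectic operators.

The operator $\widehat S$ is bounded if and only if $H_A$ is bounded below. If $A\geq0$, then $H_A$ is a sum of squares of symmetric operators on $\cS(\rd)$, so $H_A\geq0$. Conversely, if $H_A$ is bounded below then $A\geq0$, because $\la H_A\rho(z)\varphi,\rho(z)\varphi\ra=\pi Az\cdot z+\mathrm{const}$ for $z\in\rdd$, where $\varphi$ is the normalized standard Gaussian.

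For $z_\tau=e^{-i\tau JA}z$, the derivative of $i^{-1}\sigma(z_\tau,\bar z_\tau)$ in $\tau\in\bR$ is $2Az_\tau\cdot\bar z_\tau$. So $A\geq0$ implies $S\in\Sp_+(d,\bC)$. Conversely, if $S\in\Sp_+(d,\bC)$, projecting \eqref{GRT} gives $S=U'e^{-iJA'}$ with $U'$ real and $A'\geq0$. The spectrum of $JA'$ is imaginary, so $A=A'$ by Lemma \ref{matrix}.
\end{proof}

\subsection{Sharpness of the exponent $1/2$}
The graph of a complex dilation is a Hardy space of two sectors. Following the pattern of Beurling's invariant subspaces \cite{Beurling}, we cut it down by a singular inner function.

\begin{proof}[Proof of Theorem \ref{sharp}]
Choose $p\in(2,3)$ with $(p-1)/2\leq s$, and let $\theta=\pi/p<\pi/2$. Let $A=\left(\begin{smallmatrix}0&\theta\\\theta&0\end{smallmatrix}\right)$ and $H=H_A$. Then $S=e^{-iJA}=\diag(e^{-i\theta},e^{i\theta})$ is admissible, $\widehat S=e^{-H}$, and
\begin{equation}\label{dil}
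e^{-itH}h(y)=e^{-\theta t/2}h(e^{-\theta t}y),\qquad t\in\bR.
\end{equation}
If $h\in\Dom\widehat S$ is entire, \eqref{dil} holds for all $t\in\Sigma$. Indeed, both sides are regular on $\Sigma$ when tested against $C_c(\bR)$.

Let $\Gamma=\{0\leq\arg\zeta\leq\theta\}$ and $\Theta(\zeta)=e^{i\zeta^p}$ on $\Gamma$. Then $|\Theta|=1$ on $\partial\Gamma$ and $|\Theta(re^{i\theta/2})|=e^{-r^p}$. Define an even function $\phi$ on $\bC$ by
\[
\phi(re^{i\omega})=-r^p\cos\big(p\min\{|\omega-\theta/2|,\theta\}\big),\qquad |\omega-\theta/2|\leq\pi/2.
\]
It is $C^1$, it is harmonic in two opposite sectors, and it equals $r^p$ elsewhere. So it is subharmonic. Moreover $|\nabla\phi|\leq Cr^{p-1}$, and $\phi=\log|\Theta|\leq0$ on $\Gamma$. By \cite[Theorem 4.4.4]{HormanderSCV} there is an entire function $f_0\neq0$ with $\int_\bC|f_0|^2e^{-2\phi}(1+|\zeta|^2)^{-3}<\infty$. The mean value inequality gives $|f_0(\zeta)|\leq Ce^{\phi(\zeta)+C|\zeta|^{p-1}}$. Put
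\[
f(\zeta)=f_0(\zeta)\exp(-e^{-i\theta}\zeta^2),\qquad \cD=\mathrm{span}\{\rho(z)f:z\in\bR^2\}.
\]

\smallskip
\textbf{Claim 1.} \emph{$\cD\subseteq S^s_s(\bR)$.}
Since $\phi=0$ on $\bR$, we have $\phi(x+iy)\leq C|y|(|x|+|y|)^{p-1}$. As $\cos\theta>0$ and $2/(3-p)\geq p$, Young's inequality gives
\[
|f(x+iy)|\leq C\exp\big(-cx^2+C|y|^{2/(3-p)}\big).
\]
Shifting the contour in the Fourier integral, we obtain $|\widehat f(\xi)|\leq C\exp(-c|\xi|^{2/(p-1)})$. So $f$ and its shifts belong to $S^s_s(\bR)$.

\smallskip
\textbf{Claim 2.} \emph{$\cD\subseteq\Dom\widehat S$, and the closure $T$ of $\widehat S|_\cD$ satisfies \eqref{inter}.}
On $\pm\Gamma$ we have $\Re(e^{-i\theta}\zeta^2)\geq|\zeta|^2\cos\theta$. A bounded translation changes $\phi$ by $O(1+|\zeta|^{p-1})$, and $p-1<2$. Hence every $h\in\cD$ satisfies
\begin{equation}\label{sector}
|h(\zeta)|\leq C_he^{\phi(\zeta)-c|\zeta|^2},\qquad\zeta\in\pm\Gamma,
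\end{equation}
and has Gaussian decay within any bounded distance of $\pm\Gamma$. By \eqref{dil} and fact (b), $h\in\Dom\widehat S$ and $\widehat Sh(y)=e^{i\theta/2}h(e^{i\theta}y)$. Substitution in \eqref{rho} gives $\widehat S\rho(z)h=\rho(Sz)\widehat Sh$ pointwise. This also holds by duality with $\cG$, since the decay of $\widehat Sh$ in horizontal strips permits a shift of contour.

\smallskip
\textbf{Claim 3.} \emph{$\Dom T$ contains no Gaussian $\Phi_M$.}
Let $h\in\cD$. By \eqref{sector}, Cauchy's formula applies to $h/\Theta$ on $\Gamma$. With the Cauchy--Schwarz inequality it gives
\[
|e^{-H/2}h(r)|=|h(re^{i\theta/2})|\leq Ce^{-r^p}\big(\norm h+\norm{\widehat Sh}\big),\qquad r\geq1,
\]
where $C$ is independent of $h$. The operator $e^{-H/2}$ is bounded for the graph norm of $\widehat S$. So for every $h\in\Dom T$ we have $|e^{-H/2}h(r)|\leq C_he^{-r^p}$ for almost every $r\geq1$. If $h=\Phi_M$, then $e^{-H/2}h$ is the exponential of a quadratic polynomial by \eqref{dil}. This is impossible, because $p>2$.

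\smallskip
Let $T=V|T|$ be the polar decomposition, so that $T^*=|T|V^*$. Since $T\subseteq\widehat S=\widehat S^*$, we have $\widehat S\subseteq T^*$. By Lemma \ref{lagr} and Proposition \ref{exist}, $\Dom T^*$ therefore contains a Gaussian $\Phi_N$. Hence $V^*\Phi_N\in\Dom|T|=\Dom T$. If $V$ were a multiple of an element of $\Mp(1,\bR)$, then $V^*\Phi_N$ would be a nonzero multiple of a Gaussian, contrary to Claim 3.
\end{proof}

\section{Applications to Gaussian operators}\label{sec:gauss}
Let $d\rho(x,\xi)=-x\cdot\nabla_y+2\pi i\xi\cdot y$, acting on $\cS'(\rd)$. We identify $\bC^{2r}$ with the complexified phase space of the first $r$ variables, and we write $K^\sigma$ for the symplectic orthogonal of $K$. The following lemma is a standard fact on positive subspaces, compare \cite[Section 5]{Hormander}.

\begin{lemma}\label{null}
Let $K\subseteq\bC^{2d}$ be isotropic of dimension $d-r$, and assume that
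\[
\mathcal N(K)=\{u\in L^2(\rd):d\rho(k)u=0\text{ for all }k\in K\}\neq\{0\}.
\]
Then there is $V\in\Sp(d,\bR)$ such that $K^\sigma=K\oplus V\bC^{2r}$ and $\mathcal N(K)$ is the range of the metaplectic isometry $h\mapsto\widehat V(h\otimes\varphi)$ on $L^2(\bR^r)$.
\end{lemma}
\begin{proof}
Let $0\neq k\in K$. Up to a scalar and a real metaplectic conjugation, $d\rho(k)$ is one of
\[
y_1,\qquad y_1+iy_2,\qquad \partial_1-2\pi y_1,\qquad \partial_1+2\pi y_1.
\]
Only the last operator has a nontrivial kernel in $L^2$, and it corresponds to $i^{-1}\sigma(k,\bar k)>0$. So $K$ has a basis $(k_j)$ with $i^{-1}\sigma(k_j,\bar k_l)=2\delta_{jl}$. The map sending $(e_{r+j},ie_{r+j})$ to $k_j$, and their conjugates to $\bar k_j$, is real and preserves $\sigma$. It extends to some $V\in\Sp(d,\bR)$. Both assertions are immediate for the span of the vectors $(e_{r+j},ie_{r+j})$, and $V$ transports them to $K$.
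\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss}]
Let $\Lambda$ be the space of pairs $z=(x,\eta+Mx)$, $z'=(x',\eta'+M'x')$ such that
\[
\eta'=E\eta,\qquad x=R\eta+E^\top x'.
\]
By \eqref{G} and \eqref{shift},
\begin{equation}\label{relation}
G\rho(z)=\rho(z')G\quad\text{on }\cD_M,\qquad (z,z')\in\Lambda.
\end{equation}
The space $\Lambda$ has dimension $d+d'$, and $\sigma(z_1,z_2)=\sigma(z_1',z_2')$ for any two of its elements. So it is a linear canonical relation.

We begin with (ii). If $E$ is invertible, $\Lambda$ is the graph of some $S\in\Sp(d,\bC)$ with $SL_M=L_{M'}$, and $G\rho(z)\Phi_M=\rho(Sz)\Phi_{M'}$. If $S$ is admissible, $G$ is a multiple of $\widehat S|_{\cD_M}$ by Lemma \ref{lagr} and Proposition \ref{exist}, so it is closable. If a nonzero pair $(u,-v)$ is orthogonal to the graph of $G$, then \eqref{STFT} holds with $f=\Phi_M$ and $g=\Phi_{M'}$. In that case $S$ is admissible by Proposition \ref{rigid}.

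For (i), let $T$ be the closure of $G$, and put
\[
K=\{z:(z,0)\in\Lambda\},\qquad K'=\{z':(0,z')\in\Lambda\}.
\]
These spaces are isotropic, of dimensions $d-r$ and $d'-r$. The relation $\Lambda$ induces a symplectic isomorphism $K^\sigma/K\to K'^\sigma/K'$.

Differentiating \eqref{relation} along $K'$ gives $\ran T\subseteq\mathcal N(K')$. If $u\in\ran T^*$, then \eqref{relation} gives $\la\rho(k)f,u\ra=\la f,u\ra$ for $k\in K$ and $f\in\cD_M$. So the tempered distribution $d\rho(\bar k)u$ annihilates $\cD_M$, and hence is zero. Thus $\ran T^*\subseteq\mathcal N(\overline K)$. Since $T\neq0$, Lemma \ref{null} applies to $\overline K$ and to $K'$. It gives real matrices $V_1,V_2$ and metaplectic isometries $W_1,W_2$ such that
\[
K^\sigma=K\oplus V_1\bC^{2r},\qquad K'^\sigma=K'\oplus V_2\bC^{2r},\qquad T=W_2T'W_1^*,
\]
where $T'=W_2^*TW_1$. The last identity uses $\ker T=(\ran T^*)^\perp$.

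The operator $T'$ is closed and nonzero. It has the core $W_1^*\cD_M$, which consists of finite sums of shifted Gaussians. The condition $(V_1z,V_2Sz)\in\Lambda$ defines a matrix $S\in\Sp(r,\bC)$. On Gaussians we have $W_j^*\rho(V_jz)=\rho(z)W_j^*$ for $z\in\bC^{2r}$. So \eqref{relation} shows that $T'$ is a closed metaplectic operator with projection $S$. By Theorem \ref{main}, $T'=c\,\widehat Ue^{-H_A}$, and it remains to absorb $\widehat U$ into $W_2$.
\end{proof}

\begin{example}
For $d=1$ the trace of $S^\#S$ is real, and $S$ is admissible if and only if
\[
\operatorname{tr}(S^\#S)=2\Re\big(S_{11}\overline{S_{22}}-S_{12}\overline{S_{21}}\big)>-2.
\]
Let $\alpha,\beta>0$ and $D=(2\pi i)^{-1}\partial_y$. Consider $G=e^{-\pi\alpha y^2}e^{\pi\beta D^2}$ on $\cD_{i\varepsilon}$, where $0<\varepsilon<1/\beta$. Here
\[
S=\begin{pmatrix}1&i\beta\\i\alpha&1-\alpha\beta\end{pmatrix},\qquad \operatorname{tr}(S^\#S)=2-4\alpha\beta.
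\]
So $G$ is closable exactly when $\alpha\beta<1$, which is the threshold in Hardy's uncertainty principle. In that case $JA$ has the eigenvalues $\pm\theta$, with $\theta=\arcsin\sqrt{\alpha\beta}$. The positive part of the closure of $G$ is then conjugate under $\Mp(1,\bR)$ to the complex dilation $h(y)\mapsto e^{i\theta/2}h(e^{i\theta}y)$. Neither this operator nor its inverse is bounded.
\end{example}

\section{Applications to evolution equations with complex quadratic Hamiltonians}\label{sec:evo}
For $B\in\Sym(2d,\bC)$, wherever $\Psi_{M,z}(S)$ is defined we have
\begin{equation}\label{infinitesimal}
\frac d{d\varepsilon}\Psi_{M,z}(e^{\varepsilon JB}S)\Big|_{\varepsilon=0}=-iH_B\Psi_{M,z}(S).
\end{equation}
For real $S$ and $B$ this follows from \eqref{realGauss}. After evaluation at a point and division by $\Psi_{M,z}(S)$, both sides are rational in $S$ and linear in $B$. So the identity extends to complex $S$ and $B$. In particular, $\Psi_{M,z}(S_t)$ solves the equation of Theorem \ref{evo} in $L^2(\rd)$ for as long as $S_tL_M$ stays positive.

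\begin{proof}[Proof of Theorem \ref{evo}]
Statement \eqref{evoform} is true at $t=0$. It suffices to show that its validity is locally constant in $t$.

Fix $t_0\in[0,t_1]$. By Lemma \ref{lagr} there is $N\in\HH_d$ such that $\overline{S_{t_0}}L_N$ is positive. Then $\overline{S_t}L_N$ is positive for $t$ in a relatively open interval $\mathcal I\ni t_0$. With a continuous choice of the square root, put
\[
v_z(t)=\Psi_{N,z}(\overline{S_t}),\qquad t\in\mathcal I,\ z\in\bC^{2d}.
\]
This is a $C^1$ curve in $\cS(\rd)$. Since $\partial_t\overline{S_t}=iJ\overline{\cQ(t)}\,\overline{S_t}$, identity \eqref{infinitesimal} gives $\partial_tv_z=H_{\overline{\cQ(t)}}v_z$. Hence $\la u(t),v_z(t)\ra$ is constant on $\mathcal I$.

By \eqref{adjoint} and Proposition \ref{exist}, applied to $\overline{S_t}$, the vectors $v_z(t)$ span a core for $\widehat S_t^*$. Moreover $\widehat S_t^*v_z(t)=\pm\rho(z)\Phi_N$, with a sign independent of $z$. As $\widehat S_t=\widehat S_t^{**}$, statement \eqref{evoform} holds at a time $t\in\mathcal I$ if and only if there is $\epsilon\in\{\pm1\}$ such that
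\[
\la u(t),v_z(t)\ra=\epsilon\la u(0),\rho(z)\Phi_N\ra\qquad\text{for all }z\in\bC^{2d}.
\]
This condition does not depend on $t\in\mathcal I$.
\end{proof}

\begin{remark}
Suppose that $\cQ$ is constant and that $J\cQ$ preserves two Lagrangians $L_M$ and $\overline{L_N}$ with $M,N\in\HH_d$, as in the setting of \cite{AV}. Then $S_tL_M=L_M$ and $S_t^\#L_N=L_N$. By Theorem \ref{main}, $S_t$ is admissible for every $t\in\bC$. So \eqref{polar} holds at all complex times, whether or not $\widehat S_t$ is bounded.
\end{remark}

\begin{remark}
In Theorem \ref{evo} it is not enough that the final matrix be admissible. For $d=1$ and $\cQ=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, the matrix $S_t=\diag(e^{-it},e^{it})$ is admissible on $[0,\pi]$ except at $t=\pi/2$, and $\widehat S_\pi$ is unitary. If $u_0\neq0$ lies in the spectral subspace of $H_\cQ$ for $[1,2]$, the solution $u(t)=e^{-tH_\cQ}u_0$ has $\norm{u(\pi)}<\norm{u_0}$.
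\end{remark}

\end{document}
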